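\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[$\K_2$ factors of arbitrary graded algebras]{$\K_2$ Factors of Arbitrary Graded Algebras and a Characterization of $\K_2$ Face Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\K_2$ algebra, Koszul algebra, Yoneda algebra, Golod homomorphism, face ring}

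\begin{document}

\begin{abstract}
A graded algebra is $\K_2$ if its Yoneda algebra is generated in cohomological degrees 1 and 2. Conner and Shelton proved that a factor $B=A/I$ of a Koszul algebra is $\K_2$ if $I$ is a $\K_2$ module and $B$ acts trivially on $\Ext_A(B,k)$. We prove a factor theorem that makes no assumption on $A$, allows nontrivial actions, and has a converse. Applied one vertex at a time, it characterizes the $\K_2$ face rings. We also settle the two families of face rings that Conner and Shelton left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. By a \emph{graded algebra} we mean a connected $\mathbb N$-graded $k$-algebra $A$ with finitely many generators, all of degree 1. Ideals are graded, two-sided and contained in $A_+$. They may contain linear forms. The Yoneda algebra of $A$ is $E(A)=\Ext_A(k,k)$. Cassidy and Shelton \cite{CaS} call $A$ a \emph{$\K_2$ algebra} if $E^1(A)$ and $E^2(A)$ generate $E(A)$. The quadratic $\K_2$ algebras are the Koszul algebras. An $A$-module $X$ is a \emph{$\K_2$ module} if $\Ext^0_A(X,k)$ generates $\Ext_A(X,k)$ under the action of $E^1(A)$ and $E^2(A)$.

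Extending a result of Backelin and Fr\"oberg \cite{BF}, Conner and Shelton proved the following.

\begin{thm}[\cite{CoS}]\label{old}
Suppose that $A$ is Koszul, that $I\subset A_{\ge2}$ is an ideal which is a $\K_2$ left module, and that $B=A/I$ acts trivially on $\Ext_A(B,k)$. Then $B$ is $\K_2$.
\end{thm}

Later work has treated particular classes of factors. These include factors with almost linear resolution \cite{CP}, compressed Gorenstein rings and their truncations \cite{HS}, rings associated with general quadrics \cite{DG}, and a larger class of face rings \cite{SV}. The face ideals that are $\K_2$ modules are described in \cite{AB}.

Theorem \ref{old} becomes false if ``Koszul'' is replaced by ``$\K_2$'', so it cannot be iterated. We remove this obstacle by placing the hypothesis on the $A$-module $B_+$ instead of $I$. Then nothing need be assumed about $A$. Write $P^A_X$ for the Poincar\'e series of $X$, with $s$ recording cohomological degree, and put $P_A=P^A_k$. Right multiplication on $B_+$ gives an action of $B$ on $\Ext_A(B_+,k)$, which is trivial if $A$ is commutative.

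\begin{thm}\label{main}
Let $A$ be any graded algebra, $I$ any ideal, and $B=A/I$. The following are equivalent.
\begin{enumerate}
\item The $E(A)$-module $\Ext_A(B_+,k)$ is generated in cohomological degrees $0$ and $1$, and $B$ acts trivially on $\Ext^1_A(B_+,k)$.
\item $B$ is $\K_2$ and $P_A(1-1/P_B)=sP^A_{B_+}$.
\item $B$ is $\K_2$ and $E(A)$ has projective dimension at most $1$ as a right $E(B)$-module.
\end{enumerate}
When they hold, $\Tor^{E(B)}_{i+1}(k,k)\cong\Tor_i^{E(A)}(k,\Ext_A(B_+,k))$ for all $i\ge0$.
\end{thm}

The last formula counts the generators, relations and higher syzygies of $E(B)$. We deduce Theorem \ref{main} from a result in which the action need not be trivial.

\begin{defn}
A right $B$-module $T$ is a \emph{$\K_\infty$ module} if $\Ext^0_B(T,k)$ generates $\Ext_B(T,k)$ over $E(B)$. The \emph{socle} of a $B$-module is the submodule annihilated by $B_+$.
\end{defn}

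Trivial modules and free modules are $\K_\infty$ over every $B$.

\begin{thm}\label{general}
Let $A$ be any graded algebra and $B=A/I$. Assume that each right $B$-module $T_q=\Tor^A_q(k,B_+)$ is $\K_\infty$. The following are equivalent.
\begin{enumerate}
\item The $E(A)$-module $\soc\Ext_A(B_+,k)$ is generated in cohomological degrees $0$ and $1$.
\item $B$ is $\K_2$ and $P_A(P_B-1)=\sum_q s^{q+1}P^B_{T_q}$.
\end{enumerate}
\end{thm}

For comparison with Theorem \ref{old}, we state the consequences in terms of $I$. Note that $IA_+\subset A_+I$ means exactly that $B$ acts trivially on $\Ext_A^1(B,k)=(I/A_+I)^*$.

\begin{cor}\label{ideal}
Let $A$ be a $\K_2$ algebra, $I\subset A_{\ge2}$ an ideal and $B=A/I$. Assume that $E^2(B)\to E^2(A)$ is surjective, as is automatic when $A$ is Koszul.
\begin{enumerate}
\item If each $\Tor^A_q(k,I)$ is a $\K_\infty$ $B$-module and $\soc\Ext_A(I,k)$ is generated over $E(A)$ in degree $0$, then $B$ is $\K_2$.
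\item In particular, if $IA_+\subset A_+I$ and $I$ is a $\K_2$ left module, then $B$ is $\K_2$.
\item If $A$ is Koszul, the two conditions in (2) hold if and only if $B$ is $\K_2$ and $P_B=P_A/(1-s^2P^A_I)$.
\end{enumerate}
\end{cor}

For commutative rings, the last identity defines a Golod homomorphism, and the identity in Theorem \ref{main} says that $B_+$ is inert in the sense of Lescot \cite{Les}. The idea of comparing generators of $E(B)$ and of $\Ext_A(B_+,k)$ goes back to Levin's work on Golod homomorphisms of commutative local rings \cite{Lev}. In Theorems \ref{main} and \ref{general} the algebras need not be commutative, $E(B)\to E(A)$ need not be surjective, and the identity is a consequence of (1).

Section \ref{notation} fixes notation, Section \ref{bimodule} computes the cohomology of the bimodule $B_+$, and Section \ref{factors} proves the results above. Section \ref{products} weakens the generation hypothesis further in the commutative case. In Section \ref{faces} we show that Theorem \ref{main} accounts for every $\K_2$ face ring. For a simplicial complex $\D$ with vertex set $[n]$, let $\D_{<v}$ and $\D_{\le v}$ be its restrictions to $[v-1]$ and $[v]$, and let $\Lambda_v$ be the link of $v$ in $\D_{\le v}$.

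\begin{thm}\label{facethm}
The following are equivalent.
\begin{enumerate}
\item The face ring $k[\D]$ is $\K_2$.
\item For each $v$, the map $k[\D_{<v}][x_v]\to k[\D_{\le v}]$ satisfies Theorem \ref{main}(1).
\item For each $v$, the module $\Ext_{k[\D_{<v}]}(k[\Lambda_v],k)$ is generated over $E(k[\D_{<v}])$ in degrees $0$ and $1$.
\end{enumerate}
\end{thm}

The proof leads to a finite test, Proposition \ref{test}. Section \ref{examples} contains examples and corrects one from \cite{CoS}. In Section \ref{families} we prove the next theorem. Its case $\ell=3$ was computed in \cite{CoS} for $n\le7$ and left open in general.

\begin{thm}\label{famthm}
Let $n>\ell\ge3$. The factor of $k[x_1,\dots,x_n]$ by all products of $\ell$ consecutive variables is $\K_2$. The factor by all products of $\ell$ cyclically consecutive variables is $\K_2$ if and only if $n\equiv1$ or $2\pmod\ell$.
\end{thm}

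The $\K_2$ property alone does not imply condition (1) of Theorem \ref{main}. We do obtain a necessary and sufficient condition with no side hypothesis (Corollary \ref{uncond}), but it involves cohomology over $B$. No such condition can depend only on the $A$-module $I$ up to shift (Example \ref{nomodule}).

\section{Notation}\label{notation}

Modules are graded, bounded below and locally finite-dimensional, and $(-)^*$ is the graded dual. Superscripts denote cohomological degree. Poincar\'e series have a second variable, which we suppress, for the internal degree. Thus all coefficients are finite, and $\preceq$ denotes coefficientwise inequality. Put
$$Q(B)=E^+(B)/E^+(B)^2.$$
Then $B$ is $\K_2$ if and only if $Q^n(B)=0$ for $n>2$.

We compute with cobar complexes; see \cite[Chapter 1]{PP}. Let $C_A$ be the tensor algebra on $A_+^*$, placed in cohomological degree 1. Its differential is the derivation $dw=\sum w'w''$ dual to the multiplication of $A_+$, and $H(C_A)=E(A)$. For a left $A$-module $X$, the left dg module $C_A\otimes X^*$, with the differential dual to the bar differential, has cohomology $\Ext_A(X,k)=\Tor^A(k,X)^*$. For a right $B$-module $T$, the complex $T^*\otimes C_B$ likewise makes $\Ext_B(T,k)$ a right $E(B)$-module.

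If $X$ is an $A$--$B$-bimodule, then $C_A\otimes X^*\otimes C_B$ computes the $E(A)$--$E(B)$-bimodule $\Ext_{A\otimes B^{op}}(X,k)$. In this case $\Tor^A(k,X)$ is a right $B$-module. The dual action on $\Ext_A(X,k)$ commutes with that of $E(A)$, so $\soc\Ext_A(X,k)$ is an $E(A)$-submodule.

All these complexes are finite-dimensional in each internal degree. Hence the spectral sequences below converge.

\section{The bimodule $B_+$}\label{bimodule}

Let $B=A/I$, and write $\phi$ for the induced maps $C_B\to C_A$ and $E(B)\to E(A)$. Define a dg $C_A$--$C_B$-bimodule
$$\cN=\ker\bigl(C_A\otimes C_B\to C_A,\quad a\otimes b\mapsto a\phi(b)\bigr).$$
The displayed map of complexes is split by $a\mapsto a\otimes1$. So $N=H(\cN)$ fits into an exact sequence
\begin{equation}\label{Nseq}
0\to N\to E(A)\otimes E(B)\to E(A)\to0.
\end{equation}
Let $\partial\colon C_B\to\cN$ be the chain map $\partial b=1\otimes b-\phi(b)\otimes1$. We use the same symbol in cohomology.

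\begin{lemma}\label{N}
There is a bimodule isomorphism $N^{\bullet+1}\cong\Ext^\bullet_{A\otimes B^{op}}(B_+,k)$. The left $E(A)$-module $N$ is free, and $k\otimes_{E(A)}N\cong E^+(B)$ as right $E(B)$-modules. Consequently
$$Q(B)\cong k\otimes_{E(A)}N\otimes_{E(B)}k.$$
\end{lemma}

\begin{proof}
The map $C_A\otimes C_B^+\to\cN$, $a\otimes b\mapsto a\,\partial b$, is bijective, and
$$\partial(bb')=(\partial b)b'+\phi(b)\,\partial b'.$$
Put $W=B_+^*$. For $w\in W$ we get $(\partial w)b=\partial(wb)-\phi(w)\partial b$. Hence
$$C_A\otimes W\otimes C_B\to\cN,\qquad a\otimes w\otimes b\mapsto a(\partial w)b,$$
is unitriangular with respect to length in $C_B$, and so is also bijective. Moreover
$$d(\partial w)=\sum\phi(w')\,\partial w''+\sum(\partial w')w''.$$
The two sums are dual to the left action of $A$ and the right action of $B$ on $B_+$. Thus $\cN$ is the two-sided cobar complex of $B_+$, with degrees raised by one.

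By \eqref{Nseq}, $N=E(A)\otimes\partial E^+(B)$ as a left module. The augmentation of $E(A)$ gives a right $E(B)$-linear map $N\to E^+(B)$ that kills $E^+(A)N$ and sends $\partial e$ to $e$. The remaining assertions follow.
\end{proof}

\begin{cor}\label{uncond}
$B$ is $\K_2$ if and only if the bimodule $\Ext_{A\otimes B^{op}}(B_+,k)$ is generated in degrees $0$ and $1$.\qed
\end{cor}

To pass to cohomology over $A$ alone, put
$$T_q=\Tor^A_q(k,B_+),\qquad M^q=\Ext_A^q(B_+,k)=T_q^*,\qquad Z=\soc M.$$
Filter $\cN$ by the subbimodules $F^p\cN=C_A\otimes W\otimes C_B^{\ge p}$. This gives a spectral sequence of $E(A)$--$E(B)$-bimodules
\begin{equation}\label{ss}
E_2^{p,q}=\Ext^p_B(T_q,k)\Longrightarrow N^{p+q+1},
\end{equation}
with $E_2^{0,q}=Z^q$. Its edge map $h\colon N^{q+1}\to Z^q$ is induced by $\cN\to C_A\otimes W$. It is left $E(A)$-linear and has kernel $F^1N$. Set $\rho=h\partial\colon E^{q+1}(B)\to Z^q$. On cochains,
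\begin{equation}\label{rho}
\rho(w_1\cdots w_{q+1})=\phi(w_1\cdots w_q)\otimes w_{q+1}.
\end{equation}

\begin{lemma}\label{low}
We have $M^0=Z^0=h(N^1)=\rho(E^1(B))$ and $Z^1=h(N^2)=\rho(E^2(B))+E^1(A)M^0$.
\end{lemma}

\begin{proof}
The module $T_0=B_+/A_+B_+=B_1$ is trivial, so $M^0=Z^0$ and $E_2^{p,0}=B_1^*\otimes E^p(B)$. The edge map from this row to $N$ is
$$w\otimes e\mapsto(\partial w)e=1\otimes we-\phi(w)\otimes e.$$
It is injective, because $\phi\colon B_1^*\to A_1^*$ is injective. Therefore no nonzero differential ends in the row $q=0$, and $Z^0$ and $Z^1$ consist of permanent cycles. Finally, $N^1=\partial E^1(B)$ and $N^2=\partial E^2(B)+E^1(A)\partial E^1(B)$.
\end{proof}

\begin{lemma}\label{ineq}
We have
$$P_A(P_B-1)\ \preceq\ \sum_qs^{q+1}P^B_{T_q}\ \preceq\ sP^A_{B_+}P_B.$$
The first inequality is an equality if and only if \eqref{ss} collapses at $E_2$. The second is an equality if and only if every $T_q$ is trivial.
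\end{lemma}

\begin{proof}
The first two expressions are the series of $N$ and of the $E_2$ page. Filtering $T_q$ by internal degree shows that $P^B_{T_q}$ is at most $P_B$ times the Hilbert series of $T_q$, with equality if $T_q$ is trivial. Conversely, equality in cohomological degree $0$ means $\Hom_B(T_q,k)=T_q^*$, so $T_q$ is trivial.
\end{proof}

\section{$\K_2$ factor algebras}\label{factors}

We keep the notation of Section \ref{bimodule}.

\begin{prop}\label{collapse}
Assume that every $T_q$ is $\K_\infty$. Then \eqref{ss} collapses at $E_2$ if and only if $h(N)=Z$. In that case $h$ induces an isomorphism $N\otimes_{E(B)}k\cong Z$, and
$$Q^{n+1}(B)\cong(k\otimes_{E(A)}Z)^n\qquad(n\ge0).$$
\end{prop}

\begin{proof}
By assumption, $Z$ generates the $E_2$ page as a right $E(B)$-module. The differentials are $E(B)$-linear, so they all vanish exactly when $Z$ consists of permanent cycles.

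In that case $F^pN=N\cdot E^p(B)+F^{p+1}N$ for every $p$. The filtration is finite in each degree, so $\ker h=F^1N=N\cdot E^+(B)$. The last formula now follows from Lemma \ref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume (1). By Lemma \ref{low}, the $E(A)$-submodule $h(N)$ contains $Z^0$ and $Z^1$. Hence $h(N)=Z$. By Proposition \ref{collapse}, the spectral sequence collapses and $Q^n(B)=0$ for $n>2$. Lemma \ref{ineq} gives the identity.

Assume (2). The spectral sequence collapses by Lemma \ref{ineq}. Proposition \ref{collapse} then shows that $k\otimes_{E(A)}Z$ vanishes in degrees greater than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). The $E(A)$-submodule $Z$ contains $M^0$ and $M^1$, so $Z=M$. Thus every $T_q$ is trivial, and Theorem \ref{general} and Lemma \ref{ineq} give (2).

(2)$\Rightarrow$(1) and (3). Both inequalities of Lemma \ref{ineq} are equalities. So $Z=M$, and Theorem \ref{general} gives (1). The associated graded module of $N$ is the free right module $M\otimes E(B)$. Hence $N$ is free over $E(B)$, and \eqref{Nseq} is a free resolution of $E(A)$.

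(3)$\Rightarrow$(2). By \eqref{Nseq}, the right $E(B)$-module $N$ is projective, hence free. Let $Y\subset\cN$ be spanned by cocycles representing a basis. Then $Y\otimes C_B\to\cN$ is a quasi-isomorphism. Both right dg modules are semifree; for $\cN$, filter by the internal degree of the factor $C_A\otimes W$. So the map remains a quasi-isomorphism after applying $-\otimes_{C_B}k$. This gives $h(N)=M$, and in particular $Z=M$. Proposition \ref{collapse} and Lemma \ref{ineq} now give the identity.

Finally, $N$ is free on each side, with $k\otimes_{E(A)}N=E^+(B)$ and $N\otimes_{E(B)}k=M$. Computing $k\otimes^L_{E(A)}N\otimes^L_{E(B)}k$ in two ways gives
$$\Tor_i^{E(A)}(k,M)\cong\Tor_i^{E(B)}(E^+(B),k)\cong\Tor^{E(B)}_{i+1}(k,k).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideal}]
The map $\phi\colon E(B)\to E(A)$ is onto in degrees 1 and 2, hence onto. Consider the exact sequence of $A$-bimodules $0\to I\to A_+\to B_+\to0$. By \eqref{rho}, the composite of $\rho$ with $M^q\to\Ext_A^q(A_+,k)=E^{q+1}(A)$ is $\phi$. So the long exact sequence breaks into
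\begin{equation}\label{short}
0\to\Ext_A^{q-1}(I,k)\to M^q\to E^{q+1}(A)\to0.
\end{equation}
These maps respect the actions of $E(A)$ and $B$. Choose a bigraded subspace $U\subset E^+(B)$ that $\phi$ maps isomorphically onto $E^+(A)$. Since $\rho(U)\subset Z$,
\begin{equation}\label{split}
M^q=\rho(U^{q+1})\oplus\Ext^{q-1}_A(I,k)
\end{equation}
is a decomposition of $B$-modules whose first summand is trivial.

(1) By \eqref{split}, each $T_q$ is $\K_\infty$, and the $E(A)$-module $Z$ is an extension of $E^+(A)$ by $\soc\Ext_A(I,k)$. In the grading of $M$, the former is generated in degrees $0$ and $1$, and the latter in degree $1$. So Theorem \ref{general} applies.

(2) The socle of $\Ext_A(I,k)$ contains $\Ext^0_A(I,k)$ and is an $E(A)$-submodule, so it is everything. Thus (1) applies.

(3) By \eqref{short}, $sP^A_{B_+}=P_A-1+s^2P^A_I$. So the stated identity is that of Theorem \ref{main}(2). We have just seen that the conditions in (2) imply Theorem \ref{main}(1).

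Conversely, assume Theorem \ref{main}(1). Then $B$ acts trivially on $\Ext^0_A(I,k)\subset M^1$. From \eqref{short} we get an exact sequence
$$\Tor_1^{E(A)}(k,E^+(A))^{q+1}\to(k\otimes_{E(A)}\Ext_A(I,k))^{q-1}\to(k\otimes_{E(A)}M)^q.$$
Let $q\ge2$. The left term vanishes because $E(A)$ is quadratic, and the right term vanishes by assumption. Hence $I$ is a $\K_2$ module.
\end{proof}

\section{Products in Tor}\label{products}

In this section $A$ is commutative. We show that often only the classes of $M$ that vanish on products need to be generated in low degrees. The argument uses a variant of Avramov's spectral sequence \cite{Av1}. For related uses of the multiplication on Tor, see \cite{BCLP,Cr}.

The multiplication of $B_+$ makes $H=k\oplus\Tor^A(k,B_+)$ an augmented algebra. Put $E_H=\Ext_H(k,k)$, and let $E_H^p$ be its part of tensor length $p$. Thus $E_H^1=(H_+/H_+^2)^*\subset M$. Let $P_H$ be the series of $E_H$, with $s$ recording tensor length plus homological degree.

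\begin{thm}\label{prod}
The space $E^1_H$ is an $E(A)$-submodule of $M$ containing $\rho(E^+(B))$. If $E_H^1$ generates the algebra $E_H$, the following are equivalent.
\begin{enumerate}
\item The $E(A)$-module $E_H^1$ is generated in degrees $0$ and $1$.
\item $B$ is $\K_2$ and $P_A(1-1/P_B)=1-1/P_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D=A\oplus B_+$ be the algebra in which $A$ is a subalgebra and $B_+$ is an ideal, with its given multiplication and $A$-action. The map $(a,b)\mapsto(a,\bar a+b)$ identifies $D$ with the fibre product $A\times_kB$. Therefore $C_D=C_A*C_B$ and $E(D)=E(A)*E(B)$ are free products, and
$$1/P_D=1/P_A+1/P_B-1.$$
Let $\cJ$ be the kernel of the map $C_D\to C_A$ dual to $A\subset D$. It is generated by the elements $w-\phi(w)$ with $w\in W$. The powers of $\cJ$ give a multiplicative spectral sequence $\cE_r^p$ converging to $E(D)$. Its column $\cE_1^0=E(A)$ consists of permanent cycles.

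To compute $\cE_2$, adjoin variables to obtain a quasi-isomorphism $G\to B_+$ of nonunital dg $A$-algebras. Here $G$ is a complex of free $A$-modules, lying in positive internal degrees and finite-dimensional in each. Replacing $D$ by $A\oplus G$ leaves $\cE_r$ unchanged for $r\ge1$. The quotient $F=k\oplus G/A_+G$ of $A\oplus G$ has homology $H$. Filter $C_F$ by tensor length. Multiplication $C_F\otimes C_A\to C_{A\oplus G}$ is a filtered chain map, and its $p$th graded piece is dual to the canonical map
$$k\otimes^L_AG\otimes^L_A\cdots\otimes^L_AG\otimes^L_Ak\longrightarrow(G/A_+G)^{\otimes p}\otimes(k\otimes_A^Lk).$$
This is a quasi-isomorphism because $G$ is free. Thus multiplication identifies $\cE_2$ with $E_H\otimes E(A)$, and both factors are subalgebras.

Now $\cE_2^1$ is an $E(A)$-subbimodule of the cohomology of $\cJ/\cJ^2=C_A\otimes W\otimes C_A$. Projection to $C_A\otimes W$ induces a left $E(A)$-linear map $\cE_2^1\to M$ with image $E_H^1$ and kernel $\cE_2^1\cdot E^+(A)$. For $e\in E^+(B)$, the class $e-\phi(e)$ defines a permanent cycle $\bar e\in\cE_2^1$. By \eqref{rho} its image in $M$ is $\rho(e)$. This proves the first assertion.

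Since $Z=M$, Lemma \ref{low} shows that (1) holds exactly when $\rho(E^1(B)+E^2(B))$ generates $E^1_H$. By Nakayama's lemma, this is equivalent to:
\begin{equation}\label{star}
\text{the classes $\bar e$ with $e\in E^1(B)+E^2(B)$ generate the bimodule $\cE_2^1$.}
\end{equation}
The identity in (2) is equivalent to $P_D=P_HP_A$, that is, to collapse at $\cE_2$.

If \eqref{star} holds, then $E(A)$ and these permanent cycles generate the algebra $\cE_2$. So the spectral sequence collapses, and $E(A)*E(B)$ is generated by $E(A)$, $E^1(B)$ and $E^2(B)$. Factoring out $E^+(A)$ shows that $B$ is $\K_2$.

Conversely, assume (2). The kernel of $E(D)\to E(A)$ is then generated as an ideal by the classes $e-\phi(e)$ of degrees 1 and 2. By collapse it maps onto $\cE_2^1$, on which $E(D)$ acts through $E(A)$. This gives \eqref{star}.
\end{proof}

\begin{cor}\label{prodcor}
Let $A$ be commutative, let $A$ and $I$ satisfy the standing assumptions of Corollary \ref{ideal}, and put $R=\Tor^A(k,B)$. Suppose that $\Ext^1_R(k,k)$ generates $\Ext_R(k,k)$. Suppose also that every class of $\Ext_A(I,k)=R_+^*$ vanishing on $R_+^2$ lies in $E(A)\cdot\Ext^0_A(I,k)$. Then $B$ is $\K_2$.
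\end{cor}

\begin{proof}
The inclusion $R_+^*\subset M$ in \eqref{short} is dual to the algebra map $H_+\to R_+$, and $\rho(U)$ vanishes on $H_+^2$. So \eqref{split} is dual to an algebra isomorphism $H_+\cong\rho(U)^*\times R_+$, with zero multiplication on the first factor. Hence $E_H$ is the free product of $\Ext_R(k,k)$ and the tensor algebra on $\rho(U)$, and it is generated by $E_H^1$.

The submodule of $E_H^1$ generated by $M^0+M^1$ maps onto $E^+(A)$, because $A$ is $\K_2$. It contains the kernel $(R_+/R_+^2)^*$ by assumption. So it equals $E_H^1$, and Theorem \ref{prod} applies.
\end{proof}

If $I$ is a $\K_2$ module, then $E^1_H=M$ and so $R_+^2=0$. If $I$ is generated by a regular sequence, then $R$ is the exterior algebra on $R_1$. Thus Corollary \ref{prodcor} contains both the commutative case of Theorem \ref{old} and the known fact that complete intersections are $\K_2$ \cite{CaS}.

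\section{Face rings}\label{faces}

We build a face ring one variable at a time. Golod homomorphisms were used to study monomial rings, and to prove finiteness results for their Yoneda algebras, by Backelin and Roos \cite{Ba,BR}. We need an exact formula for the generators.

\begin{prop}\label{step}
Let $C$ be a commutative graded algebra and $J$ an ideal. Put $A=C[t]$ and $B=A/\la tJ\ra$. Then $P_A(1-1/P_B)=sP^A_{B_+}$, and
$$Q^{n+1}(B)\cong Q^{n+1}(C)\oplus\bigl(k\otimes_{E(C)}\Ext_C(C/J,k)\bigr)^n.$$
The two summands have $t$-degrees $0$ and $1$.
\end{prop}

\begin{proof}
Everything is graded by $t$-degree. Let $u$ be the weight of $t$ in Poincar\'e series, and put $c=P^C_{C/J}$. Then $P_A=(1+su)P_C$.

The part of the bar complex of $B$ in $t$-degree 1 computes $k\otimes^L_C(C/J)\otimes^L_Ck$, shifted by one. Regard the minimal $C$-free resolution of $C/J$ as a complex of symmetric bimodules. This shows that $k\otimes^L_CC/J$ is a sum of shifts of $k$ as a complex of right modules. Hence $P_B\equiv(1+suc)P_C\pmod{u^2}$, and
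$$P_A(1-1/P_B)\equiv\beta\pmod{u^2},\qquad\text{where }\beta=(1+su)(P_C-1)+suc.$$
Next consider $0\to tB\to B_+\to C_+\to0$, where $tB=t(C/J)[t]$. The K\"unneth formula gives
$$\Ext_A(C_+,k)=\Ext_C(C_+,k)\otimes E(k[t]),\qquad\Ext_A(tB,k)=\Ext_C(C/J,k),$$
the latter in $t$-degree 1. So $sP^A_{B_+}\preceq\beta$, and $M$ lies in $t$-degrees $0$ and $1$. By Lemma \ref{ineq},
$$P_A(P_B-1)\preceq sP^A_{B_+}P_B\preceq\beta P_B,$$
and the outer terms agree modulo $u^2$. It follows that $sP^A_{B_+}=\beta$, and that all differentials of \eqref{ss} vanish in $t$-degrees $0$ and $1$. Therefore $h(N)=M=Z$. Proposition \ref{collapse} and Lemma \ref{ineq} give the identity and $Q^{n+1}(B)\cong(k\otimes_{E(A)}M)^n$.

Since $sP^A_{B_+}=\beta$, the sequence
$$0\to\Ext_A(C_+,k)\to M\to\Ext_C(C/J,k)\to0$$
is exact. Its first term is generated in $t$-degree $0$, and its last term lies in $t$-degree $1$. So it stays exact under $k\otimes_{E(A)}-$, which gives the formula.
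\end{proof}

If $C$ is Koszul, then $\Ext_C(C/J,k)$ is generated in degrees $0$ and $1$ exactly when $J$ is a $\K_2$ module. This gives a second converse to Theorem \ref{old}.

\begin{cor}\label{tJ}
An ideal $J$ of a commutative Koszul algebra $C$ is a $\K_2$ module if and only if $C[t]/\la tJ\ra$ is a $\K_2$ algebra.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{facethm}]
We have $k[\D_{\le v}]=C[x_v]/\la x_vJ\ra$ with $C=k[\D_{<v}]$ and $C/J=k[\Lambda_v]$. Induction using Proposition \ref{step} shows that (1) and (3) are equivalent, and that they hold exactly when every $k[\D_{\le v}]$ is $\K_2$. The identity of Theorem \ref{main}(2) holds at every step, so this is equivalent to (2).
\end{proof}

Any vertex may be taken last in Proposition \ref{step}. Hence \emph{$Q(k[\D])$ is concentrated in squarefree multidegrees}, which we identify with subsets $\sigma\subset[n]$. In these degrees we can use Berglund's model \cite{Be}, which we now recall.

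Call a nonempty set $G$ of minimal nonfaces \emph{connected} if its intersection graph is connected. Let $V$ have as basis the $x_v$, in degree $0$, and symbols $y_G$ for $G$ connected, of degree $|G|$ and multidegree $\bigcup G$. Let $\mathcal A$ be the free graded-commutative algebra on $V$. For arbitrary $G$, let $y_G\in\mathcal A$ be the suitably signed product over the components of $G$. Give $\mathcal A$ the Taylor differential
$$dy_G=\sum_{g\in G}\pm\, x^{\bigcup G\,\setminus\,\bigcup(G-g)}\,y_{G-g},$$
with simplicial signs. The linear part of $d$ makes each $V_\sigma$ a finite complex. The quadratic part induces
$$\delta\colon H(V_\sigma)\to\bigoplus_{\{\alpha,\,\sigma-\alpha\}}H(V_\alpha)\otimes H(V_{\sigma-\alpha}),$$
where the sum is over partitions of $\sigma$ into two nonempty sets. Denote the components by $\delta_\alpha$.

We use two published results.
\begin{itemize}
\item $E(k[\D])$ is the enveloping algebra of the homotopy Lie algebra $L$. The space $L^{i+1}$ is dual to the space of degree $i$ variables of the minimal model. The bracket is dual, up to sign, to the quadratic part of the differential (\cite[Theorem 4.2]{Av2}, \cite[Section 10.2]{Av3}).
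\item There is a dg algebra map from $\mathcal A$ onto a minimal free dg algebra that agrees with the minimal model of $k[\D]$ in squarefree multidegrees. Its linear part identifies $H(V)$ with the space of variables \cite[Sections 3 and 4.2]{Be}.
\end{itemize}

\begin{prop}\label{test}
For $\sigma\subset[n]$, the space $L^{i+1}_\sigma$ is dual to $H_i(V_\sigma)$. The ring $k[\D]$ is $\K_2$ if and only if $\delta$ is injective on $H_i(V_\sigma)$ for all $\sigma$ and all $i\ge2$.
\end{prop}

\begin{proof}
The first statement combines the two results. A dg algebra map commutes with the maps induced by the quadratic parts, so $\delta$ is dual to the bracket in multidegree $\sigma$. Squares do not occur in this multidegree. Hence the kernel of $\delta$ on $H_i(V_\sigma)$ is dual to $Q^{i+1}(k[\D])_\sigma$. All other multidegrees of $Q(k[\D])$ vanish.
\end{proof}

\section{Examples}\label{examples}

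Some assumption on the action of $B$ is needed in Corollary \ref{ideal}, since every graded algebra is a factor of a tensor algebra by an ideal that is free as a left module. The action may, however, be free.

\begin{example}
Let $A=k\la x,y,z\ra/\la x^2\ra$ and $I=\la xyz\ra$. Cutting words at the last occurrence of $xyz$ gives $I=\bigoplus_wA\,xyzw$, where $w$ runs over the monomial basis of $B$. Each summand is a shift of $A/Ax$, which has a linear resolution. So $\Tor_q^A(k,I)$ has the basis $[x|\cdots|x]\,xyzw$, and it is a free right $B$-module of rank one. The socle of $\Ext_A(I,k)$ is $\Ext_A(Axyz,k)$, which is generated in degree $0$. Thus Corollary \ref{ideal}(1) applies, while Theorem \ref{old} does not.
\end{example}

The next example shows that the hypothesis on $E^2$ in Corollary \ref{ideal} is needed even for commutative algebras.

\begin{example}
Let $S=k[x,y]$ and $A=S/\la x^3,x^2y^2,xy^3\ra$. The syzygies $(y^2,-x,0)$ and $(0,y,-x)$ have independent linear parts. So the defining ideal is a $\K_2$ $S$-module, and $A$ is $\K_2$. The ideal $I=\la xy^2\ra\cong k(-3)$ is therefore a $\K_2$ $A$-module.

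The factor $B=S/\la x^3,xy^2\ra$ has embedding dimension 2 and is not a complete intersection, so it is Golod \cite[Proposition 5.3.4]{Av3}. Its defining ideal has the single syzygy $(y^2,-x^2)$ and is not a $\K_2$ module. By Corollary \ref{ideal}(3), $B$ is not $\K_2$.
\end{example}

\begin{example}\label{nomodule}
In $k[a,b,c,d,e]$ the ideals $\la ab,de\ra$ and $\la abc,cde\ra$ are isomorphic modules up to shift. The first defines a Koszul algebra. The second defines an algebra that is not $\K_2$, by Corollary \ref{tJ} or by \cite{CoS}.
\end{example}

Cassidy and Shelton asked whether a $\K_2$ algebra stays $\K_2$ when its relations of highest degree are discarded. The face ring offered as a counterexample in the arXiv version of \cite{CoS} has to be replaced.

\begin{example}
Example 7.3 there asserts that $k[a,b,c,d,e]/\la abc,cde,abde\ra$ is $\K_2$. Let $\sigma$ be the set of all five vertices. A basis of $V_\sigma$ consists of the three pairs of relations and the triple, so $\dim H_2(V_\sigma)=2$. On this space $\delta$ takes values in $H_0(V_c)\otimes H_1(V_{abde})$, which has dimension 1. So the ring is not $\K_2$. (In the matrix test applied there, the two rows of $\beta'\alpha$ both represent the relation $abde$.)

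The answer to the question is nevertheless negative for face rings. In $k[a,\dots,f]$, the ideal $J=\la abc,def,abef\ra$ is a $\K_2$ module \cite[Example 7.2]{CoS}, while $\la abc,def\ra$ is not. By Corollary \ref{tJ}, $k[a,\dots,f,t]/\la tJ\ra$ is $\K_2$, and it ceases to be $\K_2$ when the relation $tabef$ is discarded.
\end{example}

\section{Two families of face rings}\label{families}

We prove Theorem \ref{famthm} using Proposition \ref{test}. Fix $\ell\ge3$. The minimal nonfaces are the \emph{arcs} $\{v,\dots,v+\ell-1\}$. We identify a set $G$ of arcs with its set of starting points. A \emph{gap} of $G$ is a pair of consecutive elements, and its length is their difference.

For $p\ge1$ and $1\le c\le e<c+\ell$, define a complex $X_p[c,e]$ as follows. Its basis consists of the compositions of $p$ with last part in $[c,e]$ and all other parts in $[1,\ell-1]$, graded by the number of parts. The differential is the alternating sum of the ways of adding two adjacent parts. Terms outside the basis are omitted.

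\begin{lemma}\label{comp}
Write $p=j\ell+r$ with $0\le r<\ell$.
\begin{enumerate}
\item $X_p[c,c+\ell-1]$ is acyclic if $p\ne c$.
\item The homology of $X_p[c,\ell-1]$ is $k$ in degree $2j$ if $r=0$, is $k$ in degree $2j+1$ if $r=c$, and is zero otherwise.
\item If $r\le1$, any composition of $p$ whose parts alternate between $1$ and $\ell-1$ generates the homology of $X_p[1,\ell-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=k[z]/\la z^\ell\ra$. With degrees lowered by one, $X_p[c,e]$ is the internal degree $p$ part of the bar complex for $\Tor^\Gamma(k,\,z^ck[z]/z^{e+1}k[z])$. In (1) this module is free on a generator of degree $c$. In (2) its minimal resolution has generators in degrees $c,\ \ell,\ \ell+c,\ 2\ell,\dots$.

The composition in (3) is a cycle. In $C_\Gamma$, the elements $\xi=(1)^*$ and $\eta=\sum_{a+b=\ell}(a,b)^*$ are cocycles, and $\eta^j\xi^r$ takes the value $\pm1$ on this cycle.
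\end{proof}

\begin{lemma}\label{path}
For the first family, $H(V_\sigma)$ has dimension at most $1$, and $\delta$ is injective on $H_{\ge2}(V_\sigma)$.
\end{lemma}

\begin{proof}
If $|\sigma|>1$, then $V_\sigma=0$ unless $\sigma$ is an interval with at least $\ell$ vertices. If $\sigma$ is an arc, $V_\sigma$ is $k$ in degree 1. For a longer interval, listing the gap lengths identifies $V_\sigma$ with $X_{|\sigma|-\ell}[1,\ell-1]$, with degrees raised by one. So its homology is $k$ in degree $2j-1$ if $|\sigma|=j\ell$, is $k$ in degree $2j$ if $|\sigma|=j\ell+1$, and is zero otherwise. The generator is the set $G$ with gap lengths $(1,\ell-1,1,\dots)$.

If $|\sigma|=j\ell+1$, let $\alpha$ be the first vertex of $\sigma$. The only term of $dy_G$ contributing to $\delta_\alpha$ removes the first arc. If $|\sigma|=j\ell$ with $j\ge2$, let $\alpha$ be the first arc. The only term contributing to $\delta_\alpha$ then removes the second arc. In both cases the remaining arcs in $\sigma-\alpha$ form a single arc or have alternating gap lengths. So $\delta_\alpha[y_G]\ne0$ by Lemma \ref{comp}(3).
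\end{proof}

\begin{proof}[Proof of Theorem \ref{famthm}]
Lemma \ref{path} settles the first family. For the cyclic family it covers every proper subset of $\Z/n$, so only $\sigma=\Z/n$ remains. Write $n=j\ell+r$ with $0\le r<\ell$, and take gaps cyclically.

A set $G$ covers $\sigma$ exactly when all its gaps have length at most $\ell$. It is connected exactly when at most one gap has length at least $\ell$. Let $V^{(v)}\subset V_\sigma$ be the subcomplex spanned by the sets with the gap $(v-\ell,v)$. It is isomorphic to the complex of an interval with $n$ vertices. Put $\overline V=V_\sigma/\bigoplus_vV^{(v)}$.

Let $b(G)$ be the least nonnegative integer whose class lies in $G$. Removing an element cannot decrease $b$, so $b$ filters each complex below. We describe the graded pieces by listing the gap lengths starting from $b$. The last length is then at least $b+1$. The pieces of $\overline V$ are the complexes $X_n[b+1,\ell-1]$ for $0\le b\le\ell-2$. By Lemma \ref{comp}, $H(\overline V)$ has dimension $\ell-1$ and lies in degree $2j$ if $r=0$. It has dimension $1$ and lies in degree $2j+1$ if $r\ne0$.

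In squarefree multidegrees, $L^1$ has a basis indexed by vertices, and $L^2$ has a basis $\eta_\tau$ indexed by arcs. A Lie monomial of multidegree $\sigma$ in these elements, involving $a$ arcs, has cohomological degree
\begin{equation}\label{deg}
n-a(\ell-2).
\end{equation}

\emph{Case $r\ge3$.} Each $V^{(v)}$ is acyclic, so $L_\sigma^{2j+2}\ne0$. But $n-(2j+2)=j(\ell-2)+(r-2)$ is not divisible by $\ell-2$. By \eqref{deg}, the ring is not $\K_2$.

\emph{Case $r=0$.} Here $j\ge2$. The exact sequence
$$H_{2j}(\overline V)\to\bigoplus_vH_{2j-1}(V^{(v)})\to H_{2j-1}(V_\sigma)$$
gives $\dim L^{2j}_\sigma\ge n-\ell+1$. By \eqref{deg}, a Lie monomial in this degree involves $j$ arcs that tile the cycle, and no vertices. There are $\ell$ tilings. Fix one, and fix a tile $\tau_0$ in it. By the Jacobi identity, the corresponding monomials are combinations of left-normed brackets beginning with $\eta_{\tau_0}$. So they lie in $\sum_{\tau\ne\tau_0}[L_{\sigma-\tau},\eta_\tau]$, which has dimension at most $j-1$ by Lemma \ref{path}. All the monomials together therefore span a space of dimension at most $\ell(j-1)=n-\ell$. The ring is not $\K_2$.

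\emph{Case $r=1$.} The complex $V_\sigma/\bigoplus_{v\ne0}V^{(v)}$ has the pieces $X_n[1,\ell]$ for $b=0$ and $X_n[b+1,\ell-1]$ for $b\ge1$. All are acyclic. So $H(V_\sigma)$ has a basis $\zeta_1,\dots,\zeta_{n-1}$, where $\zeta_v$ is the class of the set with gap lengths $(1,\ell-1,\dots,1,\ell)$ starting from $v$.

Removing the first arc of this set uncovers only $v$, and removing the last arc uncovers only $v-1$. Each removal leaves a homology generator for the remaining interval. Removing any other arc uncovers nothing. Thus, for a vertex $w$, we have $\delta_{\{w\}}\zeta_v\ne0$ exactly when $w\in\{v-1,v\}$. This system is triangular, so $\delta$ is injective and the ring is $\K_2$.

\emph{Case $r=2$.} Let $\widetilde V$ be the complex spanned by the connected sets whose union contains $\sigma-\{0\}$, with the simplicial differential and terms outside the basis omitted. There is an exact sequence
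$$0\to V_{\sigma-\{0\}}\to\widetilde V\to V_\sigma\to0,$$
whose connecting map is $\delta_{\{0\}}$. The sets in the first term are those with the gap $(-\ell,1)$.

For $v\ne0,1$, the space $V^{(v)}$ is an acyclic subcomplex of $\widetilde V$. In the quotient by these subcomplexes, the only possible gaps of length at least $\ell$ are $(-\ell,0)$, $(1-\ell,1)$ and $(-\ell,1)$. So its pieces are $X_n[1,\ell]$ for $b=0$, $X_n[2,\ell+1]$ for $b=1$, and $X_n[b+1,\ell-1]$ for $b\ge2$. All are acyclic by Lemma \ref{comp}. Hence $\widetilde V$ is acyclic, $\delta_{\{0\}}$ is an isomorphism, and the ring is $\K_2$.
\end{proof}

In the notation of \cite{CoS}, the ring $k[\D_n]$ is therefore $\K_2$ for every $n\ge3$, and $k[\D'_n]$ is $\K_2$ unless $n\in\{6,9,12,\dots\}$. This holds over every field.

\end{document}
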